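# Almgren's regularity theorem in Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the interior singular set of an $m$-dimensional mass-minimizing integral current in an arbitrary Hilbert space has Hausdorff dimension at most $m-2$. The bound is sharp. In infinite codimension it was previously known only that the regular set is open and dense. The proof does not use Almgren's theorem, so it is also a new proof of that theorem in Euclidean space.

## 1. Introduction

Let $\mathbb H$ be a real Hilbert space, let $\Omega\subset\mathbb H$ be open, and let $m\ge2$. Let $T$ be an integer rectifiable $m$-current of finite mass in the sense of Ambrosio and Kirchheim [AK]. We call $T$ *minimizing in $\Omega$* if $\Omega\cap\operatorname{spt}\partial T=\emptyset$ and $\mathbf M(T)\le\mathbf M(T+R)$ for every integral cycle $R$ supported in a ball at positive distance from $\mathbb H\setminus\Omega$.

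A point of $\Omega\cap\operatorname{spt}T$ is *regular* if, near it, $T$ is an integer multiple of a smooth embedded oriented $m$-manifold. The remaining points of $\Omega\cap\operatorname{spt}T$ form $\operatorname{Sing}T$.

**Theorem A.** *If $T$ is minimizing in $\Omega$, then $\dim_{\mathcal H}\operatorname{Sing}T\le m-2$.*

This applies to every solution of Plateau's problem in a Hilbert space, away from its boundary; for existence see [AK, AS]. The example $\{z^2=w^3\}\times\mathbb R^{m-2}$ shows that the bound is sharp.

### Previous results

For $\dim\mathbb H<\infty$, Theorem A is due to Almgren [Al], with a later proof by De Lellis and Spadaro [DS1–DS3]. The estimates in these proofs depend on the codimension.

Bouafia, De Pauw and Goblet [BDG] developed the Sobolev and existence theory of $Q$-valued maps into Hilbert space. Bouafia, De Pauw and Wang [BDW] proved that the minimizing maps are Hölder continuous. The question on Lipschitz retracts raised in [BDG] was recently answered by Kovalev [K2].

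For currents in infinite dimension, the best result I know is that of Ambrosio, De Lellis and Schmidt [ADS]: the regular set is open and dense in $\Omega\cap\operatorname{spt}T$. De Pauw and Züst [DZ] extended it to almost minimizing chains with more general coefficients. These results leave open even whether $\mathcal H^m(\operatorname{Sing}T)=0$.

### Method

Given an orthogonal splitting $\mathbb H=\mathbb R^m\times Y$, write $z=(x,y)$ and $p(z)=x$. Open balls in $\mathbb H$ and in $\mathbb R^m$ are denoted by $\mathbf B_r(z)$ and $B_r(x)$, and $C_r(x)=B_r(x)\times Y$.

A solution $g:B_r(x)\to Y$ of the minimal surface system is *admissible* if
$$[g]:=\sup\,(|Dg|+r|D^2g|)\le\varepsilon_0,$$
where $\varepsilon_0=\varepsilon_0(m)$ is small. Let $\vec g(x)$ be the unit tangent $m$-vector of its graph. Define
$$F(z,r)=\inf\int_{\mathbf B_r(z)}\big(|y-g(x)|^2+r^2|\vec T-\vec g(x)|^2\big)\,d\|T\|,$$
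the infimum being over all oriented splittings and all admissible $g$ on $B_r(pz)$. Then
$$F(z',r')\le F(z,r)\quad\text{if }\mathbf B_{r'}(z')\subset\mathbf B_r(z).\tag{1.1}$$

**Theorem B.** *Let $T$ be minimizing in $\Omega$ and let $z\in\Omega\cap\operatorname{spt}T$. If $F(z,r)=O(r^N)$ as $r\to0$ for every $N$, then $z$ is regular.*

In finite dimension, Brena and Decio [BD] proved unique continuation for infinite-order contact with one fixed minimal surface. In Theorem B the surface may change with the scale. The use of best approximating minimal graphs follows Brena, De Lellis and Franceschini [BDF].

Two observations make the proof short.

1. At a point of infinite order, a center manifold can be built with a stopping threshold $r^K$, with $K$ as large as we like. The nonlinear errors in Almgren's frequency formula are then controlled by the height alone (Section 6).
2. At a point of finite order, neither a center manifold nor a frequency formula for $T$ is needed. Where $F$ is doubling, a blow-up gives an efficient covering. Where it is not, the drop in $F$ pays for a crude covering (Section 7).

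Multiple-valued maps, the frequency function and the center manifold are Almgren's ideas. The Lipschitz approximation through the Jerrard–Soner estimate, and the use of higher integrability, follow [DS3].

## 2. Preliminaries

Unless stated otherwise, constants depend only on $m$ and on the multiplicity $Q$.

### 2.1. Currents

We use the standard calculus of [AK]: representation by tangent planes and multiplicities, push-forward, slicing, compactness and closure.

We also use the isoperimetric inequality [AK, W1]: an integral $(m-1)$-cycle $W$ bounds an integral current of mass at most $C\,\mathbf M(W)^{m/(m-1)}$. By projection, this current can be taken in the closed convex hull of $\operatorname{spt}W$, which is compact if $\operatorname{spt}W$ is.

A minimizing current is stationary. Its mass ratios
$$\Theta(z,r)=\|T\|(\mathbf B_r(z))/(\omega_mr^m)$$
are nondecreasing in $r$, and are at least $1$ for $z\in\operatorname{spt}T$ (see [ADS]). Thus $\operatorname{spt}T$ is locally compact in $\Omega$. Passing to the closed span of the support, and enlarging it if necessary, we assume $\mathbb H=\ell_2$.

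The following remark replaces local compactness of $\mathbb H$.

**(O)** If $V_{k,j}\subset\ell_2$ are subspaces with $\dim V_{k,j}\le n_j$, there are orthogonal maps $U_k$ with $U_kV_{k,j}\subset\mathbb R^{n_1+\dots+n_j}$ for all $j\le k$.

**Lemma 2.1.** *Let $T_k$ be minimizing in $\mathbf B_{R_k}$, where $R_k\to\infty$, with locally uniformly bounded masses. After orthogonal transformations, a subsequence converges to a locally integral minimizing cycle. The mass measures converge, and the supports converge locally in the Hausdorff sense and lie locally in a fixed compact set.*

*Proof.* By the lower density bound, $\operatorname{spt}T_k\cap\mathbf B_j$ has, for large $k$, a $1/j$-net whose cardinality is bounded independently of $k$. Apply (O) to the spans of these nets. In each fixed ball the supports then lie in one compact set.

Slicing and the compactness and closure theorems give a limit. Weak convergence with bounded mass and boundary mass implies flat convergence [W2]. Hence the usual cut-and-paste proof [Si, §34] gives minimality of the limit and convergence of the masses. The lower density bound gives convergence of the supports. ∎

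### 2.2. Minimal graphs

The minimal surface system is $\operatorname{div}D\mathcal F(Dg)=0$, where $\mathcal F(L)=\det(I+L^*L)^{1/2}$.

Scalar Schauder estimates for the Laplacian extend to $Y$-valued maps by testing against unit vectors of $Y$. Suppose $A$ is close to the identity in $C^{0,1/2}$. A Neumann series then solves $\operatorname{div}(AD\phi)=\operatorname{div}X+\psi$ on a ball, with zero boundary values and
$$\|\phi\|_{C^{1,1/2}}\le C(\|X\|_{C^{0,1/2}}+\|\psi\|_\infty).\tag{2.1}$$

Energy estimates and difference quotients are equally independent of $\dim Y$. So solutions of the minimal surface system with $Dg$ small in $C^{0,1/2}$ are smooth, with interior bounds on all derivatives. The difference of two such solutions solves a linear elliptic system, and hence
$$\sup_{B_{r/2}}|D^k(g_1-g_2)|\le C_k\,r^{-m-k}\int_{B_r}|g_1-g_2|.\tag{2.2}$$

**Remark 2.2 (changing planes).** Let $M,M'$ be admissible graphs at scale $1$, possibly over different planes, with $M=\operatorname{graph}g$. Suppose $M'$ lies within $\delta\ll1$ of $M$ in an interior ball. Interpolate between the $C^0$ and $C^4$ norms of $(y-g(x))|_{M'}$. This shows that, in a smaller ball, the tangent planes and second fundamental forms of $M$ and $M'$ differ by $O(\delta^{1/2})$.

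Also, $|y-g(x)|$ is comparable to $\operatorname{dist}(z,M)$, and $\vec g(x)$ differs by $O(\operatorname{dist}(z,M))$ from the tangent $m$-vector at the point of $M$ nearest to $z$. So rewriting $M$ as a graph of small slope over another plane changes the integrand of $F$ by a bounded factor.

### 2.3. Currents in cylinders

A *$Q$-current over a ball $B$* is an integer rectifiable current $S$ in $B\times Y$ with relatively compact support, no boundary in $B\times Y$, and $p_\#S=Q[\![B]\!]$. It is *minimizing* if adding a compactly supported integral cycle in $B\times Y$ cannot decrease its mass.

Suppose a current is minimizing in a ball containing $B\times\{|y|<2a\}$ well inside, and its support in this set lies in $\{|y|\le a\}$. Then its restriction to this set is a minimizing $Q$-current for some integer $Q$. This follows from the constancy theorem and from projecting competitors onto $\{|y|\le a\}$.

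From now on $Q\ge1$. For a minimizing $Q$-current $T$ put
$$E(g;x,r)=r^{-m}\int_{C_r(x)}\big(r^{-2}|y-g|^2+|\vec T-\vec g|^2\big)\,d\|T\|,$$
and let $E_T(x,r)$ be the infimum over admissible $g$ on $B_r(x)$. The *barycenter* of $T$ is $b_T(x)=Q^{-1}\langle T,p,x\rangle(y)$.

If $E=E(g;x,r)$ is small, then $\|T\|(C_r(x))\le Cr^m$ and
$$\int_{B_r(x)}|g-b_T|\le Cr^{m+1}E^{1/2},\tag{2.3}$$
$$|y-g|\le CrE^{1/(m+2)}\quad\text{on }\operatorname{spt}T\cap C_{4r/5}(x).\tag{2.4}$$
The first estimate is Cauchy–Schwarz. The second follows from the lower density bound, and holds equally with balls in place of cylinders.

### 2.4. Multiple-valued maps

Let $\mathcal A_Q=Y^Q/S_Q$, with the quotient metric $\mathcal G$. For $f=\sum_i[\![f_i]\!]$ write $|f|^2=\sum_i|f_i|^2$ and $\bar f=Q^{-1}\sum_if_i$. We use the following results of [BDG, Theorems 2.4.3 and 3.4.1, §§4.3–4.6].

* A Lipschitz map from a subset of $\mathbb R^m$ to $\mathcal A_Q$ extends to $\mathbb R^m$, with its Lipschitz constant multiplied by at most $C$.
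* $\mathcal G(a,b)\le C\sup\{\sum_i\psi(a_i)-\sum_i\psi(b_i):\operatorname{Lip}\psi\le1\}$.
* Maps in $W^{1,2}(B;\mathcal A_Q)$ are approximately differentiable almost everywhere. They are $L^2$ limits of Lipschitz maps whose energies converge on every open subset. The energy is lower semicontinuous under $L^2$ convergence.
* The Poincaré inequality $\inf_a\|\mathcal G(f,a)\|_{L^q(B_r)}\le Cr\|Df\|_{L^q(B_r)}$ holds for $1\le q\le2$.

The graph $\mathbf T_f$ of a Lipschitz map $f:B\to\mathcal A_Q$ is a $Q$-current. This follows from [DS2] by projecting onto finite-dimensional subspaces of $Y$ and passing to the limit.

We also need to interpolate between $Q$-points. The convex function used below is the one whose gradient flow appears in [K1].

**Lemma 2.3.** *There is a map $\Gamma:\mathcal A_Q\times\mathcal A_Q\times[0,1]\to\mathcal A_Q$ with $\Gamma(a,b,0)=a$, $\Gamma(a,b,1)=b$, and*
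$$\mathcal G\big(\Gamma(a,b,t),\Gamma(a',b',t')\big)\le C\big(\mathcal G(a,a')+\mathcal G(b,b')+\mathcal G(a,b)|t-t'|\big).$$

*Proof.* For $a\in Y^Q$ and $s\ge0$, let $J_sa$ be the minimizer of
$$z\mapsto\tfrac12|z-a|^2+s\sum_{i<j}|z_i-z_j|.$$
It is permutation equivariant and $J_0a=a$. By strong convexity it is $1$-Lipschitz in $a$ and $C$-Lipschitz in $s$.

If $|a_i-a_j|\le2s$, then $(J_sa)_i=(J_sa)_j$. Indeed, replacing $z_i$ and $z_j$ by their midpoint lowers the functional by at least
$$\tfrac14|z_i-z_j|^2+\big(s-\tfrac12|a_i-a_j|\big)|z_i-z_j|.$$

Put $s=2\mathcal G(a,b)$ and label $a,b$ so that $\max_i|a_i-b_i|\le s$. On the three thirds of $[0,1]$, follow $J_\sigma a$ for $\sigma$ from $0$ to $s$, then the segment from $J_sa$ to $J_sb$, then $J_\sigma b$ for $\sigma$ from $s$ to $0$.

This path in $\mathcal A_Q$ does not depend on the labeling. To see this, join $a_i$ to $b_j$ whenever $|a_i-b_j|\le s$. Within each component of this bipartite graph, the entries of $J_sa$ coincide, and so do those of $J_sb$.

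If $s>0$, an optimal labeling remains allowed for nearby pairs, which gives the asserted estimate locally. At $s=0$ use $\mathcal G(\Gamma(a,b,t),a)\le C\mathcal G(a,b)$. The global estimate follows because $\mathcal A_Q$ is geodesic. ∎

Consequently $h=\Gamma(u,v,\zeta)$ satisfies
$$|Dh|\le C\big(|Du|+|Dv|+\mathcal G(u,v)|D\zeta|\big)\tag{2.5}$$
for Lipschitz $u,v,\zeta$, and by approximation for Sobolev $u,v$.

## 3. Quasiminimizers of the excess

Let $\vec e$ orient $\mathbb R^m$. The *excess measure* of a $Q$-current $S$ is
$$e_S(A)=\|S\|(A\times Y)-Q|A|=\tfrac12\int_{A\times Y}|\vec S-\vec e|^2\,d\|S\|.$$
We call $S$ *$\kappa$-minimal* if $e_S(A)\le\kappa\,e_{S+R}(A)$ for every closed ball $A\subset B$ and every compactly supported integral cycle $R$ in $A\times Y$.

The next lemma is a quantitative form of the classical fact that small pieces of minimal surfaces are calibrated.

**Lemma 3.1.** *Let $T$ be a minimizing $Q$-current, let $g$ be admissible, and put $\delta=\sup|Dg|$. Let $S$ be the image of $T$ under the shear $(x,y)\mapsto(x,w)=(x,y-g(x))$. Then $S$ is a $(1+C(m)\delta)$-minimal $Q$-current. At corresponding points, the mass elements of $S$ and $T$ agree up to a factor $1+O(\delta)$, and so do $|\vec S-\vec e|$ and $|\vec T-\vec g|$.*

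*Proof.* Let $\Psi_x=I+O(\delta)$ be the map on $m$-vectors induced by the inverse shear. The map $\xi\mapsto\Psi_x\xi/|\Psi_x\xi|$ is $(1+C\delta)$-bi-Lipschitz on the unit sphere and sends $\vec e$ to $\vec g$. This proves the last assertion, and gives
$$|\Psi_x\xi|-\langle\Psi_x\xi,\vec g\rangle=(1+O(\delta))\big(|\xi|-\langle\xi,\vec e\rangle\big).$$

Write $\xi=\xi_0+\xi_1+\xi_{\ge2}$ according to the number of factors in $Y$, and put $\omega_x(\xi)=\langle\Psi_x(\xi_0+\xi_1),\vec g\rangle$. For simple $\xi$, principal angles show that $|\xi_{\ge2}|\le C(|\xi|-\langle\xi,\vec e\rangle)$. Also $|\langle\Psi_x\xi_{\ge2},\vec g\rangle|\le C\delta|\xi_{\ge2}|$. Thus, for simple $\xi$,
$$|\Psi_x\xi|-\omega_x(\xi)=(1+O(\delta))\big(|\xi|-\langle\xi,\vec e\rangle\big).\tag{3.1}$$

If $\mathcal F_i\in Y$ is the derivative of $\mathcal F$ in the $i$-th column, then
$$\omega=\mathcal F(Dg)\,dx+\sum_i dx_1\wedge\dots\wedge\langle\mathcal F_i(Dg),dw\rangle\wedge\dots\wedge dx_m,$$
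with the $dw$ term in the $i$-th place. Since $\sum_i\partial_i\mathcal F_i(Dg)=0$, we may replace $\langle\mathcal F_i,dw\rangle$ by $d\langle\mathcal F_i,w\rangle$ in the sum. So $\omega$ is exact.

By minimality of $T$, the current $S$ therefore minimizes the integral of the left side of (3.1). The lemma follows. ∎

We take $\varepsilon_0$ so small that these sheared currents are $2$-minimal.

**For the rest of this section**, $S$ is a $\kappa$-minimal $Q$-current over $B_4$ with $\kappa\le2$. We write $e=e_S$ and assume $e(B_4)\le E$, where $E>0$ is small. Put
$$\lambda=E^{1/(2m)},\qquad G=\{x\in B_3:\ e(B_r(x))\le\lambda|B_r|\text{ for all }0<r<1\}.$$

For a $1$-Lipschitz function $\psi:Y\to\mathbb R$ let $\Phi_\psi(x)=\langle S,p,x\rangle(\psi)$. Testing $\partial S=0$ with $\chi(x)\psi(w)\widehat{dx_i}$ gives the Jerrard–Soner estimate on open sets $A$:
$$|D\Phi_\psi|(A)\le C\int_{A\times Y}|\vec S-\vec e|\,d\|S\|\le C\big(e(A)\,(Q|A|+e(A))\big)^{1/2}.\tag{3.2}$$

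**Lemma 3.2.** *There is $f:B_3\to\mathcal A_Q$ such that $\operatorname{Lip}f\le C\sqrt\lambda$, $S=\mathbf T_f$ over $G$, and*
$$|B_3\setminus G|+\|S\|((B_3\setminus G)\times Y)\le CE/\lambda\le CE^{3/4},\qquad\int_{B_3}|Df|^2\le CE.$$
*If also $\int|w|^2d\|S\|\le CE$, then $\int_{B_3}|f|^2\le CE$ and $\|\bar f-b_S\|_{L^1(B_3)}\le CE^{3/4}$.*

*Proof.* The measure estimate is the weak maximal inequality.

For almost every $x\in G$, the slice $\langle S,p,x\rangle$ has total multiplicity $Q$ and mass at most $Q+\lambda<Q+1$. So it is a sum $f(x)$ of $Q$ positive atoms. By (3.2), the maximal function of $|D\Phi_\psi|$ is at most $C\sqrt\lambda$ on $G$. Hence $\Phi_\psi$ is $C\sqrt\lambda$-Lipschitz on $G$ minus a null set.

Use a countable family of functions $\psi$ that is dense on the compact vertical projection of $\operatorname{spt}S$. By §2.4, $f$ is $C\sqrt\lambda$-Lipschitz on $G$ minus a null set, and it extends to $B_3$. Since $e\le C\lambda\,dx$ on $G$, the current $S$ has no mass over null subsets of $G$. The area formula now gives $S=\mathbf T_f$ over $G$.

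For every $h$ with $\operatorname{Lip}h\le C$, Taylor expansion gives
$$de_{\mathbf T_h}=\tfrac12\big(1+O((\operatorname{Lip}h)^2)\big)|Dh|^2\,dx.\tag{3.3}$$
This bounds the energy of $f$ on $G$. Off $G$, use the Lipschitz and measure bounds.

Under the last hypothesis, $\int_G|f|^2\le CE$, and the Poincaré inequality extends this bound to $B_3$. Finally $\bar f=b_S$ on $G$, and Cauchy–Schwarz applies off $G$. ∎

**Lemma 3.3.**

(a) *Let $0<s<t\le3$, and let $h:B_t\to\mathcal A_Q$ be Lipschitz with $h=f$ outside $B_s$. For some $r\in(s,t)$,*
$$e(B_r)\le\kappa\,e_{\mathbf T_h}(B_r)+C(t-s)^{-2}E^{1+1/(2m)}.$$

(b) *If $0<\delta<1/4$ and $E\le\varepsilon(\delta)$, then for every $a\in\mathcal A_Q$,*
$$e(B_1)\le C\delta E+C\delta^{-2}\int_{B_2}\mathcal G(f,a)^2.$$

*Proof.* (a) By slicing, choose $r$ such that $e(\partial B_r)=0$ and $W=\partial((S-\mathbf T_f)\llcorner C_r)$ is an integral cycle of mass at most $CE/(\lambda(t-s))$. Let $R$ be a compactly supported isoperimetric filling of $W$ in $\overline{C_r}$. Replace $S\llcorner C_r$ by $\mathbf T_h\llcorner C_r+R$. The estimate follows because
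$$\Big(1-\frac1{2m}\Big)\frac m{m-1}=1+\frac1{2m-2}.$$

(b) We may assume $\mathcal G(f,a)\le\delta$ on $B_2$. Otherwise $\mathcal G(f,a)\ge\delta/2$ there, and the estimate is trivial.

Choose an annulus $B_t\setminus B_{t-2\delta}\subset B_2\setminus B_1$ on which $f$ has energy at most $C\delta E$. Let $h=\Gamma(a,f,\zeta)$, where $\zeta=0$ on $B_{t-2\delta}$, $\zeta=1$ outside $B_{t-\delta}$, and $|D\zeta|\le1/\delta$. Then $\operatorname{Lip}h\le C$. Apply (a), (2.5) and (3.3). ∎

**Proposition 3.4.** *There is $\gamma=\gamma(m,Q)>0$ such that, for all Borel sets $A\subset B_3$,*
$$\int_{C_3}|\vec S-\vec e|^3\,d\|S\|+\Big|e(A)-\tfrac12\int_A|Df|^2\Big|\le CE^{1+\gamma}.$$

*Proof.* We use a Gehring-type argument. Let $\varrho(x)=\limsup_{r\to0}e(B_r(x))/|B_r|\in[0,\infty]$. Then $e=\varrho\,dx$ on $\{\varrho<\infty\}$.

*Step 1.* There are $\sigma,\varepsilon_1\in(0,1/2)$ with the following property. If $B_{4r}(x)\subset B_4$, $0<a\le\varepsilon_1$, $e(B_r(x))\ge a|B_r|$ and $e(B_{4r}(x))\le a|B_{4r}|$, then
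$$e\big(B_{4r}(x)\cap\{\sigma a<\varrho\le a/\sigma\}\big)\ge\sigma^2ar^m.\tag{3.4}$$

To prove this, rescale to $x=0$, $r=1$, and apply the preceding lemmas with $E=a|B_4|$. Suppose that $|B_4\cap\{\varrho>\eta E\}|<\eta$. Let $q=2m/(m+2)\in[1,2)$. Since $|Df|^2\le C\varrho$ almost everywhere on $G$, Hölder's inequality gives
$$\int_{B_2}|Df|^q\le CE^{q/2}\big(\eta^{q/2}+(\eta+E^{3/4})^{1-q/2}\big).$$
The Poincaré inequality and the scalar Sobolev inequality give $c\in\mathcal A_Q$ with $\int_{B_2}\mathcal G(f,c)^2=o(1)E$ as $\eta,E\to0$. Lemma 3.3(b) then yields
$$4^{-m}E\le C\delta E+o(1)\delta^{-2}E.$$
This is impossible if first $\delta$, and then $\eta$ and $\varepsilon_1$, are fixed small enough.

So $|B_4\cap\{\varrho>\eta E\}|\ge\eta$. Since $|B_4\cap\{\varrho>2E/\eta\}|\le\eta/2$, (3.4) follows.

*Step 2.* Put $W(t,a)=e(B_t\cap\{\varrho>a\})$. Let $t\le7/2$ and $C_0E\le a\le\varepsilon_1$, with $C_0$ large. For $x\in B_t$ with $\varrho(x)>a$, let $r_x$ be the largest $r\le1/2$ with $e(B_r(x))\ge a|B_r|$. Then $r_x\le C(E/a)^{1/m}<1/40$.

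Apply Vitali's covering lemma to the balls $B_{4r_x}(x)$. Maximality of $r_x$ bounds $e(B_{20r_x}(x))$ by $Car_x^m$. With (3.4) we obtain
$$W(t,a)\le C\big(W(t',\sigma a)-W(t',a/\sigma)\big),\qquad t'=t+C(E/a)^{1/m}.$$
Therefore
$$W(t,a/\sigma)\le\frac C{C+1}\,W(t',\sigma a).$$

Start at $t=13/4$ and $a=\sigma\lambda/2$. Iterate, replacing $a$ by $\sigma^2a$ as long as $a\ge C_0E$. For large $C_0$ the increments of $t$ sum to at most $1/4$. There are at least $c\log(1/E)-C$ steps, so
$$W(13/4,\lambda/2)\le CE^{1+\gamma}.$$

*Step 3.* Each $x\in B_3\setminus G$ is the center of a ball $B\subset B_{13/4}$ with $e(B)>\lambda|B|$. For this ball, $e(B\cap\{\varrho>\lambda/2\})\ge\lambda|B|/2$. By Vitali's lemma, $\lambda|B_3\setminus G|\le CE^{1+\gamma}$. Together with Step 2, this gives
$$e(B_3\setminus G)+\int_{B_3\setminus G}|Df|^2\le CE^{1+\gamma}.$$
Over $G$, use (3.3) and $|\vec S-\vec e|\le C\sqrt\lambda$, decreasing $\gamma$ if necessary. ∎

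## 4. Dirichlet minimizers

A map $u\in W^{1,2}_{\rm loc}(B;\mathcal A_Q)$ is a *minimizer* if no compactly supported change lowers its energy. Here $B$ is a ball or $\mathbb R^m$.

We use Almgren's frequency
$$I_u(x,r)=\frac{r\int_{B_r(x)}|Du|^2}{\int_{\partial B_r(x)}|u|^2}.$$
Its basic properties follow from the inner and outer variation formulas by computations that do not involve the dimension of the target ([DS1, §§3.1, 3.4]; see also [BDW]). For a nonzero minimizer they are:

* $u$ vanishes identically on no ball;
* $I_u(x,\cdot)$ is nondecreasing, and it equals a constant $\beta$ only if $u$ is $\beta$-homogeneous about $x$;
* $r\,\partial_r\log\big(r^{1-m}\int_{\partial B_r(x)}|u|^2\big)=2I_u(x,r)$.

**Lemma 4.1.** *Let $u_k$ be bounded in $W^{1,2}_{\rm loc}(B;\mathcal A_Q)$. Assume one of the following.*

(a) *Each $u_k$ is a minimizer.*

(b) *$B=B_3$ and $u_k=f_k/\sqrt{E_k}$, where $f_k$ is given by Lemma 3.2 for a $\kappa_k$-minimal current, with $\kappa_k\to1$ and $E_k\to0$.*

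*After orthogonal transformations of $Y$, a subsequence converges in $L^2_{\rm loc}$ to a minimizer $u$, and $|Du_k|^2dx\rightharpoonup|Du|^2dx$.*

*Proof.* Fix an exhaustion of $B$ by compact sets. By the Poincaré inequality on small cubes, on the $j$-th set $u_k$ is within $1/j$ in $L^2$ of a step map. Its partition is independent of $k$, and its values are bounded independently of $k$. Apply (O) to the spans of these values. The sequence becomes locally totally bounded in $L^2$. So we may assume $u_k\to u$ and $|Du_k|^2dx\rightharpoonup\mu\ge|Du|^2dx$.

Let $B_r\Subset B$ be a concentric ball with $\mu(\partial B_r)=0$, and let $v=u$ outside a compact subset of $B_r$. Approximate $v$ by Lipschitz maps $v_j$ as in §2.4. Put $h=\Gamma(v_j,u_k,\zeta)$, where $\zeta$ rises linearly from $0$ on $B_r$ to $1$ outside $B_{r+\delta}$. For fixed $j$ and $\delta$,
$$\int_{B_{r+\delta}}|Du_k|^2\le\int_{B_{r+\delta}}|Dh|^2+o(1).$$
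In case (a) this is minimality. In case (b) it follows from Lemma 3.3(a), Proposition 3.4 and (3.3), because $\operatorname{Lip}(\sqrt{E_k}\,h)\to0$.

Let $k\to\infty$ and then $j\to\infty$. By (2.5),
$$\mu(B_r)\le\int_{B_r}|Dv|^2+C\mu(\overline{B_{r+\delta}}\setminus B_r).$$
Now let $\delta\to0$. This proves that $u$ is a minimizer, and the choice $v=u$ identifies $\mu$. ∎

**Lemma 4.2.** *Let $u$ be a nonzero minimizer with $\bar u=0$. For each $\alpha>0$, the relatively closed set $Z_\alpha(u)=\{x:I_u(x,0+)\ge\alpha\}$ has Hausdorff dimension at most $m-2$.*

*Proof.* We use Federer's dimension reduction. If minimizers converge as in Lemma 4.1 to a nonzero limit, their frequencies at positive radii converge. This uses convergence of the energies and compactness of the traces of the scalar functions $|u_k|$. Hence $I_u(x,0+)$ is jointly upper semicontinuous in $u$ and $x$.

Suppose $\mathcal H^d(Z_\alpha(u))>0$ for some $d>m-2$. At $\mathcal H^d$-almost every point of this set, its upper $\mathcal H^d_\infty$-density is positive. Blow up at such a point, along radii realizing that density, and normalize in $L^2(\partial B_1)$. By frequency monotonicity and Lemma 4.1 we obtain a nonzero minimizer $v$ on $\mathbb R^m$. It is homogeneous of some degree $\beta\ge\alpha$, has $\bar v=0$, and satisfies $\mathcal H^d(Z_\alpha(v))>0$.

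If the subspace of translations preserving $v$ has dimension at most $m-2$, repeat the blow-up at a point outside it. By homogeneity, this adds an invariant direction. After finitely many steps we may assume
$$v=\sum_i[\![x_1^\beta a_i]\!]\quad(x_1>0),\qquad v=\sum_i[\![|x_1|^\beta b_i]\!]\quad(x_1<0).$$
Any pairing of the $a_i$ with the $b_j$ decomposes $v$ into single-valued Sobolev functions. Each of them is harmonic, by minimality. Therefore $a_i=-b_j$ for all $i,j$. Since $\bar v=0$, we get $v=0$, a contradiction. ∎

## 5. Centering and blow-up

**Lemma 5.1 (centering).** *Let $T$ be a minimizing $Q$-current over $B_4$, and let $g$ be admissible with $E(g;0,4)\le E$, where $E$ is small. There is a solution $\hat g$ of the minimal surface system on $B_1$ with*
$$\|\hat g-g\|_{C^2(B_1)}\le CE^{1/2},\qquad\|\hat g-b_T\|_{L^1(B_1)}\le CE^{3/4}.$$
*In particular $E(\hat g;0,1)\le CE$.*

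*Proof.* Shear by $g$, and take $f$ from Lemma 3.2 with $E$ replaced by a constant multiple. Over $G$, the current $T$ is the graph of $\sum_i[\![g+f_i]\!]$. The first variation along a vertical field $\phi(x)$ therefore gives
$$\Big|\int_{B_3}\sum_iD\mathcal F(Dg+Df_i)\cdot D\phi\Big|\le CE^{3/4}\|D\phi\|_\infty$$
for all $\phi\in C^1(\overline{B_3};Y)$ vanishing on the boundary. Subtract the equation for $g$ and put $A=D^2\mathcal F(Dg)$. Since $\int|Df|^2\le CE$,
$$\Big|\int_{B_3}AD\bar f\cdot D\phi\Big|\le CE^{3/4}\|D\phi\|_\infty.\tag{5.1}$$

Let $L=\operatorname{div}(AD\,\cdot)$, and solve $Lh=0$ with $h-\bar f\in W^{1,2}_0(B_3)$. Interior estimates give $\|h\|_{C^2(B_2)}\le CE^{1/2}$. For $|\psi|\le1$, use in (5.1) the solution of $L\phi=\psi$ given by (2.1). By duality,
$$\|h-\bar f\|_{L^1(B_3)}\le CE^{3/4}.$$

The map $\hat g=g+h+k$ solves the minimal surface system on $B_2$ if $Lk=-\operatorname{div}\mathcal R(Dh+Dk)$, where
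$$\mathcal R(P)=D\mathcal F(Dg+P)-D\mathcal F(Dg)-AP.$$
The remainder $\mathcal R$ vanishes to second order at $P=0$. By (2.1) and the contraction principle, there is a solution with zero boundary values and $\|k\|_{C^{1,1/2}}\le CE$. The conclusions follow from (2.2) and the last assertion of Lemma 3.2. ∎

**Proposition 5.2 (blow-up at doubling scales).** *Let $T_k$ be minimizing $Q$-currents over $B_{20}$, and let $g_k$ be admissible. Suppose that, for a fixed $\delta>0$,*
$$[g_k]\to0,\qquad E(g_k;0,20)\le E_k\to0,\qquad E_{T_k}(0,1)\ge\delta E_k>0.$$
*Let $\hat g_k$ be the centered graph on $B_5$ given by Lemma 5.1 after scaling, and let $S_k$ be the shear of $T_k$ by $\hat g_k$. Multiply $E_k$ by a fixed constant so that $e_{S_k}(B_4)\le E_k$, and take $f_k$ from Lemma 3.2.*

*Then, up to a subsequence and orthogonal transformations of $Y$, the maps $f_k/\sqrt{E_k}$ converge as in Lemma 4.1 to a minimizer $u$ on $B_3$ with $\bar u=0$ and $u\not\equiv0$.*

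*Proof.* By Lemma 3.1, $S_k$ is $(1+o(1))$-minimal, so Lemma 4.1 applies. Lemmas 5.1 and 3.2 give $\|\bar f_k\|_{L^1}\le CE_k^{3/4}$. Thus $\bar u=0$.

Suppose $u\equiv0$. Then Lemma 3.3(b) gives $e_{S_k}(B_1)=o(E_k)$. By (2.4) and Lemma 3.2,
$$\int_{C_1}|w|^2\,d\|S_k\|\le C\int_{B_1}|f_k|^2+CE_k^{\frac2{m+2}+1-\frac1{2m}}=o(E_k).$$
Hence $E(\hat g_k;0,1)=o(E_k)$. Since $\hat g_k$ is admissible for large $k$, this contradicts the hypothesis. ∎

**Corollary 5.3 (separation of sheets).** *For each $\delta>0$ there are $\varepsilon,c>0$ with the following property. Let $T$ be a minimizing $Q$-current over $B_{20}$, and let $g$ be admissible with*
$$[g]\le\varepsilon,\qquad E(g;0,20)\le E\le\varepsilon,\qquad E_T(0,1)\ge\delta E.$$
*Then for every ball $B'\subset B_{5/2}$ of radius at least $1/4$ and every Borel map $\varphi:B'\to Y$,*
$$\int_{B'\times Y}|y-\varphi(x)|^2\,d\|T\|\ge cE.$$

*Proof.* In the notation of Proposition 5.2, the integral is at least $\int_{B'\cap G}\sum_i|f_i-\bar f|^2$. A sequence of counterexamples would thus produce a nonzero minimizer vanishing on a ball. ∎

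## 6. Proof of Theorem B

Let $z=0$. We write $O(r^\infty)$ for a quantity that is $O(r^N)$ for every $N$. In this section constants may depend on $T$, and all points and radii are taken sufficiently close to $0$.

### Step 1. Fixed coordinates

Choose admissible graphs $M_r$ for which the integral defining $F(0,r)$ is $O(r^\infty)$. By (2.4), $\operatorname{spt}T\cap\mathbf B_{4r/5}$ lies within $O(r^\infty)$ of $M_r$.

Over the disc of radius $r/4$ in the plane of $M_r$, this part of $T$ projects with constant multiplicity. The multiplicity is positive: the mass is at least $cr^m$, and $\langle\vec T,\vec e\rangle\ge1/2$ outside a set of mass $O(r^\infty)$. So, conversely, $M_r\cap\mathbf B_{r/4}$ lies within $O(r^\infty)$ of $\operatorname{spt}T$.

Let $r/2\le s\le r$. By Remark 2.2, the tangent planes and second fundamental forms of $M_s$ and $M_r$ differ by $O(r^\infty)$ in $\mathbf B_{r/10}$. Their orientations agree, since both approximate $\vec T$. Summing over dyadic scales, the second fundamental forms are uniformly bounded there, and the tangent planes converge at rate $O(r)$ to a plane. Take this plane as $\mathbb R^m$.

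Then $|y|\le C|x|^2$ on $\operatorname{spt}T$ near $0$. After restriction, $T$ is a minimizing $Q$-current with $Q\ge1$. Writing $M_{100r}$ as a graph gives admissible maps $g_r$ on $B_r$ with
$$|Dg_r|\le Cr,\qquad|D^2g_r|\le C,\qquad E(g_r;0,r)=O(r^\infty).\tag{6.1}$$

### Step 2. A stopping radius

Let $K=\max\{7/\gamma,\,8(m+2)\}$, with $\gamma$ from Proposition 3.4. Fix a small $r_*$. For $|x|\le r_*$ put
$$\ell_0(x)=\sup\big(\{0\}\cup\{r\le r_*:E_T(x,r)>r^K\}\big),$$
$$\ell(x)=\sup_{|x'|\le r_*}\big(\ell_0(x')-|x-x'|\big).$$

If $N\ge2$ and $r\ge|x|^N$, then $B_r(x)\subset B_{2r^{1/N}}$, and (6.1) gives $E_T(x,r)=O(r^\infty)$. So $\ell_0(x)=O(|x|^\infty)$, and $\ell_0(x)\le|x|^2$ if $r_*$ is small. It follows that $\ell$ is $1$-Lipschitz and
$$\ell_0(x)\le\ell(x)\le|x|^2,\qquad\ell(x)=O(|x|^\infty).$$

Call $B_a(x')$ a *stopping ball* if $a=\ell_0(x')>0$ and $\ell(x')\le2a$. The stopping balls cover $\{\ell>0\}$. Indeed, if $\ell(x)>0$, choose $x'$ with $\ell_0(x')-|x-x'|>\ell(x)/2$. Then $|x-x'|<\ell_0(x')$ and $\ell(x')\le\ell(x)+|x-x'|\le2\ell_0(x')$.

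For $r>\ell_0(x)$ choose an admissible $g_{x,r}$ with $E(g_{x,r};x,r)\le2r^K$. By (2.2) and (2.3),
$$|D^k(g_{x,r}-g_{x,2r})|\le C_kr^{1+K/2-k}\quad\text{on }B_{r/2}(x).$$
Double the radius until it is at least $|x|^2$, and then compare in the same way with (6.1). This gives
$$|Dg_{x,r}|\le C(|x|+\sqrt r),\qquad|D^2g_{x,r}|\le C\quad\text{on }B_{r/2}(x).\tag{6.2}$$

Let $B_a(x')$ be a stopping ball. Choose $r\in(0.9a,a]$ with $E_T(x',r)>r^K$. By (6.2), Corollary 5.3 applies at scale $r$ to the restriction of $g_{x',40r}$ to $B_{20r}(x')$. Thus
$$\int_{B'\times Y}|y-\varphi(x)|^2\,d\|T\|\ge ca^{m+K+2}\tag{6.3}$$
for every $\varphi$ and every ball $B'\subset B_{9a/4}(x')$ of radius $a/4$.

### Step 3. The center manifold

For $r>0$ with $r\ge\ell(x)$, apply Lemma 5.1 to $g_{x,40r}$ on $B_{20r}(x)$. We obtain an admissible $\hat g_{x,r}$ on $B_{5r}(x)$ with
$$E(\hat g_{x,r};x,5r)\le Cr^K,\qquad\int_{B_{5r}(x)}|\hat g_{x,r}-b_T|\le Cr^{m+1+3K/4}.\tag{6.4}$$
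Suppose two such maps $\hat g,\hat g'$ have radii comparable to $r$. At points whose distance from the complement of both domains is comparable to $r$, (2.2) gives
$$|D^k(\hat g-\hat g')|\le Cr^{1+3K/4-k},\qquad k\le5.\tag{6.5}$$

Let $r_j=2^{-j}$. Take lattice partitions of unity $(\chi_{j,\xi})_\xi$ with bounded overlap, $\operatorname{spt}\chi_{j,\xi}\subset B_{r_j}(\xi)$, and $|D^k\chi_{j,\xi}|\le C_kr_j^{-k}$. Fix a large $j_0$, and define on $B_{r_{j_0}}$
$$\varphi_{j_0}=\sum_\xi\chi_{j_0,\xi}\,\hat g_{\xi,5r_{j_0}},\qquad\varphi_j=\varphi_{j-1}+\sum_{\xi:\ \ell(\xi)\le5r_j}\chi_{j,\xi}\,(\hat g_{\xi,5r_j}-\varphi_{j-1}).$$

Since $\ell$ is $1$-Lipschitz, $\varphi_j=\sum_\xi\chi_{j,\xi}\,\hat g_{\xi,5r_j}$ on $\{\ell\le4r_j\}$. The difference $\varphi_j-\varphi_{j-1}$ is supported in $\{\ell\le6r_j\}$, where the same formula holds for $\varphi_{j-1}$. So (6.5) gives
$$|D^k(\varphi_j-\varphi_{j-1})|\le Cr_j^{1+3K/4-k},\qquad k\le5.$$
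Hence $\varphi_j$ converges in $C^5$ to a map $\varphi$.

For $r>0$ with $r\ge\ell(x)$, choose $j$ with $r\le r_j<2r$. Compare $\varphi_j$ with $\hat g_{x,r}$ by (6.5), and sum the remaining increments. This yields
$$|D^k(\varphi-\hat g_{x,r})|\le Cr^{1+3K/4-k}\quad\text{on }B_{2r}(x),\quad k\le5.\tag{6.6}$$
Together with (2.4), this gives
$$|y-\varphi|\le Cr^5\quad\text{on }\operatorname{spt}T\cap C_r(x).\tag{6.7}$$
In particular $|y-\varphi(x)|\le C\ell(x)^5=O(|x|^\infty)$ on the support. Also $\varphi(0)=0$ and, by (6.2), $D\varphi(0)=0$.

Let $M$ be the graph of $\varphi$, with mean curvature vector $\mathbf h$. Let $\pi$ be the nearest point projection onto $M$. It is well defined and $C^4$ near $0$, by the implicit function theorem. Put
$$\nu=z-\pi(z),\qquad n=|\nu|,\qquad\tau=|\vec T-\vec M\circ\pi|,\qquad\rho=\operatorname{dist}_M(0,\pi(z)),$$
and define the error density
$$\mathfrak e=n^3+\tau^3+n\,(|\mathbf h|+|\nabla^\perp\mathbf h|)\circ\pi.$$
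Note that $n\le|y-\varphi(x)|\le2n$. For small $t>0$ let
$$\psi=(t-\rho^2)_+,\qquad\mathsf H(t)=\int n^2\psi^2.$$
In the rest of this section, integrals are taken with respect to $\|T\|$.

### Step 4. The errors are controlled by the height

We claim that
$$\int_{\{\rho^2<t\}}\mathfrak e\le Ct\,\mathsf H(t).\tag{6.8}$$

First let $r>0$ with $r\ge\ell(x)$, and work in $C_r(x)$. By (6.4), (6.6) and (6.7), we have $\int n^2\le Cr^{m+K+2}$ and $\int n^3\le Cr^{m+K+7}$.

Writing $\hat g=\hat g_{x,r}$, we have $\tau\le|\vec T-\vec{\hat g}|+Cr^{3K/4}+Cn$. Proposition 3.4, applied to the shear of $T$ by $\hat g$, gives $\int|\vec T-\vec{\hat g}|^3\le Cr^{m+K(1+\gamma)}$.

Since $\hat g$ is minimal, (6.6) gives $|\mathbf h|+|\nabla^\perp\mathbf h|\le Cr^{3K/4-2}$ over $B_{2r}(x)$. So the last term of $\mathfrak e$ has integral at most $Cr^{m-1+5K/4}$. By the choice of $K$,
$$\int_{C_r(x)}\mathfrak e\le Cr^{m+K+7}.\tag{6.9}$$
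In particular, the integral of $\mathfrak e$ over $\{\ell=0\}\times Y$ is zero.

Put $s=\sqrt t$. Consider the stopping balls whose cylinders meet $\operatorname{spt}T\cap\{\rho<s\}$. Their radii are at most $Ct$, because $\ell_0(x)\le|x|^2$. By Vitali's lemma, choose among them balls $B_{a_i}(x_i)$ such that the $B_{3a_i}(x_i)$ are disjoint and the $B_{15a_i}(x_i)$ cover all of them.

For each $i$, take a point $(x'_i,y'_i)\in\operatorname{spt}T$ over $B_{a_i}(x_i)$ at which $\rho<s$. Move inward and set
$$B'_i=B_{a_i/4}\big(x'_i-a_ix'_i/|x'_i|\big)\subset B_{9a_i/4}(x_i).$$
We have $a_i\ll|x'_i|$, and the gradient of $x\mapsto\rho(x,\varphi(x))$ is $x/|x|+o(1)$. With (6.7), this shows that $\rho\le s-a_i/2$ on the support over $B'_i$. Thus $\psi\ge a_i^2/4$ there, and (6.3) gives
$$\int_{B'_i\times Y}n^2\psi^2\ge ca_i^{m+K+6}.$$
The balls $B'_i$ are disjoint. Summing (6.9) over the balls $B_{15a_i}(x_i)$ and using $a_i\le Ct$ proves (6.8).

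### Step 5. Three first variations

Let $P$ and $P_T$ be the orthogonal projections onto $T_{\pi(z)}M$ and onto the tangent plane of $T$. Let $\mathrm{II}$ be the second fundamental form of $M$ and $A_\nu$ its shape operator. Then
$$D\pi=(I-A_\nu)^{-1}P,\qquad\operatorname{tr}A_\nu=\langle\mathbf h,\nu\rangle.$$

On $T_{\pi(z)}M$ put $\Sigma=I-PP_T\ge0$, and let $q=\operatorname{tr}\Sigma$. Principal angles give $q=\tau^2+O(\tau^3)$.

Let $\xi=\nabla^M(\rho^2/2)$, evaluated at $\pi(z)$. Then $|\xi|=\rho$ and $\nabla^M\xi=I+O(\rho^2)$. Define
$$\mathsf D=\int q\psi^3,\qquad\mathsf B=\int\psi^2\langle\nu,P_T\xi\rangle,\qquad\mathsf G=\int\psi^2\langle\Sigma\xi,\xi\rangle.$$
Since $\nu\perp\xi$ and $\langle\Sigma\xi,\xi\rangle=|\xi-P_T\xi|^2$, Cauchy–Schwarz gives
$$\mathsf B^2\le\mathsf H\mathsf G.\tag{6.10}$$
Also $\mathsf H'=2\int n^2\psi$ and $\mathsf D'=3\int q\psi^2$.

*Outer variation.* We have $\operatorname{div}_T\nu=q+O(n^2+\mathfrak e)$ and $\nabla\psi^3=-6\psi^2(I-A_\nu)^{-1}\xi$. Testing stationarity with $\psi^3\nu$ and using (6.8) gives
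$$\mathsf D=6\mathsf B+O(t\mathsf H).\tag{6.11}$$

*Variation of the height.* Test with $n^2\psi^2\xi$. We have
$$\nabla n^2=2\nu,\qquad\operatorname{div}_T\xi=m+O(\rho^2+n+\tau),$$
$$\langle\nabla\psi^2,P_T\xi\rangle=-4\psi\rho^2\big(1+O(n+\tau^2)\big).$$
Since $\rho^2=t-\psi$ where $\psi>0$, (6.8) gives
$$2t\mathsf H'=(m+4)\mathsf H+2\mathsf B+O(t\mathsf H).\tag{6.12}$$

*Inner variation.* Let $V$ be a compactly supported tangent field on $M$, and put $X=(I-A_\nu)V\circ\pi$. For $v\in\mathbb H$, write $v'=D\pi\,v$ and $v^\perp=v-Pv$. Then
$$DX\,v=(I-A_\nu)\nabla_{v'}V-(\nabla_{v'}A)_\nu V-A_{v^\perp}V+\mathrm{II}\big(v',(I-A_\nu)V\big).$$
Take the inner product with $v$, and sum over an orthonormal basis of the tangent plane of $T$.

* The first term gives $\operatorname{div}_MV-\operatorname{tr}(\Sigma\nabla V)+O(n\tau^2|\nabla V|)$, because the trace is invariant under conjugation by $I-A_\nu$.
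* By the Codazzi equation, the second gives $-\langle\nabla_V^\perp\mathbf h,\nu\rangle+O((n^2+n\tau^2)|V|)$.
* The last two cancel up to $O(n\tau|V|)$.

The Jacobian of $\pi$ along $\vec T$ is
$$J=\frac{1-\tau^2/2}{\det(I-A_\nu)}=1-\frac q2+O(n^2+\mathfrak e).$$
Since $\partial T=0$, we have $\int J\,(\operatorname{div}_MV)\circ\pi=0$. Subtracting this from $\int\operatorname{div}_TX=0$ gives
$$\Big|\int\frac q2\operatorname{div}_MV-\operatorname{tr}(\Sigma\nabla V)\Big|\le C\int|\nabla V|(n^2+\mathfrak e)+|V|(n^2+n\tau+\mathfrak e).$$

Take $V=\psi^3\xi$. Then $|V|\le\sqrt t\,\psi^3$ and
$$\nabla V=\psi^3(I+O(t))-6\psi^2\,\xi\otimes\xi.$$
Use (6.8) and the inequality $\sqrt t\,n\tau\le n^2+tq+C\tau^3$. We obtain
$$2t\mathsf D'=(m+4)\mathsf D+12\mathsf G+O\big(t(\mathsf D+\mathsf H)\big).\tag{6.13}$$

### Step 6. Conclusion

Suppose $\mathsf H(t_1)>0$ for some small $t_1$. On the interval where the nondecreasing function $\mathsf H$ is positive, put $\mathsf I=\mathsf D/\mathsf H$. By (6.10)–(6.13),
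$$2t\mathsf I'\ge\frac{2\mathsf B}{\mathsf H}\Big(\frac{6\mathsf B}{\mathsf H}-\mathsf I\Big)-Ct(1+\mathsf I)\ge-Ct(1+\mathsf I).$$
So $\mathsf I$ is bounded for $t\le t_1$. By (6.11) and (6.12), $t\mathsf H'/\mathsf H$ is bounded by some $C_1$. Therefore
$$\mathsf H(t)\ge\mathsf H(t_1)(t/t_1)^{C_1}\qquad(0<t\le t_1).$$
But Step 3 gives $\mathsf H(t)=O(t^\infty)$, a contradiction.

Hence $\mathsf H(t)=0$ for small $t$, and $\operatorname{spt}T\subset M$ near $0$. Since $T$ projects with multiplicity $Q$, we have $T=Q[\![M]\!]$ there. Stationarity makes $M$ minimal, and hence smooth. ∎

## 7. Proof of Theorem A

In this section $\mathcal H^d_\infty(A)$ is the infimum of $\sum r_i^d$ over countable covers of $A$ by open balls centered in $A$. It is comparable to the usual Hausdorff content.

**Proposition 7.1.** *Given $\Theta_0\ge1$, $d\in(m-2,m)$ and $\delta>0$, there is $\eta\in(0,10^{-3})$ with the following property. Let $T$ be minimizing in $\Omega$, let $Z\subset\operatorname{spt}T$, and let $r>0$. Suppose that every $z\in Z$ satisfies*
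$$\mathbf B_{r/\eta}(z)\subset\Omega,\qquad|\Theta(z,s)-\Theta_0|\le\eta\quad\text{for }0<s\le r/\eta.$$
*Then each $z\in Z$ satisfies at least one of the following:*

(i) $F(z,r)\le\delta F(z,100r)$;

(ii) $\mathcal H^d_\infty(Z\cap\mathbf B_r(z))<\delta r^d$.

*Proof.* Take counterexamples $T_k,Z_k$ with $\eta_k\to0$, rescaled so that $z=0$ and $r=1$. Write $F_k$ for the corresponding functions. We show that $\mathcal H^d_\infty(Z_k\cap\mathbf B_1)\to0$ along a subsequence, which is a contradiction.

*Step 1: reduction to a plane.* By Lemma 2.1, we may assume that $T_k\to T_\infty$ and that the closures of $Z_k\cap\mathbf B_1$ converge to a compact set $Z_\infty\ni0$.

At each point of $Z_\infty$, all mass ratios of $T_\infty$ equal $\Theta_0$. By the monotonicity formula, $T_\infty$ is a cone about each such point. It is therefore invariant under translations in the span of $Z_\infty$. If this span has dimension at most $m-2$, we are done.

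Otherwise $\operatorname{spt}T_\infty$ is a union of half-planes with a common edge. There are finitely many, since the support has locally finite $\mathcal H^m$ measure. The cross-section is then a one-dimensional minimizing cone in a Euclidean space, hence a multiple of a line. So, in suitable coordinates, $T_\infty=Q[\![\mathbb R^m]\!]$ with $Q=\Theta_0$.

*Step 2: blow-up.* After restriction, $T_k$ is a minimizing $Q$-current over $B_{20}$, and $\sup|y|\to0$ on its support. Convergence of the currents and of their masses gives $F_k(0,100)\to0$. This quantity is positive because (i) fails.

Choose graphs realizing $F_k(0,100)$ within a factor $2$. By (2.4) and Remark 2.2, they can be written over $B_{20}\subset\mathbb R^m$ as graphs of maps $g_k$ with
$$[g_k]\to0,\qquad E(g_k;0,20)\le CF_k(0,100).$$
Moreover $E_{T_k}(0,1)\ge F_k(0,1)>\delta F_k(0,100)$. So Proposition 5.2 applies. We use its notation $E_k,\hat g_k,S_k,f_k,u$, and write $e_k=e_{S_k}$.

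Write $d=m-2+2\alpha$ with $0<\alpha<1$, and put $s_k=E_k^{1/(2-\alpha)}$. Then
$$s_k=o(\sqrt{E_k}),\qquad E_ks_k^{d-m}\to0.\tag{7.1}$$

Fix a large $\Lambda$. For large $k$, all $z=(x,y)\in Z_k\cap\mathbf B_1$ and all $s\in[s_k,1]$, we have
$$e_k(B_{2s}(x))\le\Lambda E_k(2s)^d\quad\Longrightarrow\quad\operatorname{spt}T_k\cap C_s(x)\subset\mathbf B_{3s}(z).\tag{7.2}$$
Indeed, by (7.1) the hypothesis gives $\|T_k\|(C_{2s}(x))\le(Q+o(1))\omega_m(2s)^m$. The ball $\mathbf B_{2s}(z)$ already carries mass at least $(Q-\eta_k)\omega_m(2s)^m$. A support point in $C_s(x)\setminus\mathbf B_{3s}(z)$ would contribute a further $\omega_ms^m$, which is impossible.

*Step 3: exceptional points.* Call $z=(x,y)\in Z_k\cap\mathbf B_1$ *exceptional* if $e_k(B_s(x))>\Lambda E_ks^d$ for some $s\in[s_k,2]$. Let $s(z)$ be the supremum of such $s$. Then $s(z)\le\Lambda^{-1/d}$ and $e_k(B_{s(z)}(x))\ge\Lambda E_ks(z)^d$.

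By Vitali's lemma, choose disjoint balls $B_{s(z_i)}(x_i)$ whose fivefold enlargements cover the projections of the exceptional points. Then $\sum_is(z_i)^d\le1/\Lambda$. By (7.2), the balls $\mathbf B_{15s(z_i)}(z_i)$ cover the exceptional points themselves. So these points have content at most $C/\Lambda$.

*Step 4: the other points.* Let $z_k=(x_k,y_k)$ be nonexceptional, with $x_k\to x$. We claim that $x\in Z_\alpha(u)$.

Let $w_k=y_k-\hat g_k(x_k)$, and let $\Phi_k$ be the function $\Phi_\psi$ for $S_k$ with $\psi(w)=|w-w_k|$. By (7.2), the mean of $\Phi_k$ over $B_{s_k}(x_k)$ is $O(s_k)=o(\sqrt{E_k})$. By (3.2),
$$|D\Phi_k|(B_s(x_k))\le C\sqrt{\Lambda E_k}\,s^{m-1+\alpha}\qquad(s_k\le s\le1).$$
Apply the Poincaré inequality on dyadic balls and sum. The mean of $\Phi_k$ over $B_s(x_k)$ is then at most $C\sqrt{\Lambda E_k}\,s^\alpha+o(\sqrt{E_k})$.

On the good set of Lemma 3.2 we have $\sum_i|f_{k,i}-\bar f_k|\le2\Phi_k$. Off that set, $|\Phi_k|$ has integral $O(E_k^{3/4})$. Divide by $\sqrt{E_k}$ and pass to the limit. Since $\bar u=0$,
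$$\int_{B_s(x)}|u|\le C\sqrt\Lambda\,s^{m+\alpha}.$$
Proposition 3.4 also gives $\int_{B_s(x)}|Du|^2\le2\Lambda s^d$. By the Poincaré inequality,
$$\int_{B_s(x)}|u|^2\le C\Lambda s^{m+2\alpha}\qquad(0<s<1).$$
The logarithmic derivative formula in Section 4 now forces $I_u(x,0+)\ge\alpha$, proving the claim.

Thus the nonexceptional points accumulate only on $(Z_\alpha(u)\cap\overline{B_1})\times\{0\}$. This set is compact, and it is $\mathcal H^d$-null by Lemma 4.2. Therefore
$$\limsup_k\mathcal H^d_\infty(Z_k\cap\mathbf B_1)\le C/\Lambda.$$
Let $\Lambda\to\infty$. ∎

**Proof of Theorem A.** For $N\in\mathbb N$ let
$$\mathcal S_N=\{z\in\Omega\cap\operatorname{spt}T:\ F(z,s)>s^N\text{ for arbitrarily small }s\}.$$
By Theorem B, $\operatorname{Sing}T\subset\bigcup_N\mathcal S_N$. It therefore suffices to prove
$$\mathcal H^{d+N\theta}(\mathcal S_N)=0\qquad\text{for all }d\in(m-2,m)\text{ and }\theta>0.\tag{7.3}$$
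Indeed, for fixed $N$ we can then let $d\downarrow m-2$ and $\theta\downarrow0$.

Fix $d$ and $\theta$. For $\Theta_0\ge1$ put $L=800^m(\Theta_0+1)$, and choose $\delta$ so that
$$L\delta^\theta\le\tfrac12,\qquad2^d\delta\le2^{-m}.$$
Let $\eta=\eta(\Theta_0)$ be given by Proposition 7.1. Countably many of the intervals $(\Theta_0-\eta,\Theta_0+\eta)$ cover $[1,\infty)$. By monotonicity, $\Omega\cap\operatorname{spt}T$ is thus a countable union of sets of the form
$$Z=\{z\in\operatorname{spt}T:\ \mathbf B_{1/j}(z)\subset\Omega,\ \ |\Theta(z,s)-\Theta_0|\le\eta\text{ for }0<s\le1/j\}.$$
It is enough to treat the part of one such $Z$ lying in a ball $\mathbf B_{r_0}(z_0)$, with $z_0\in Z$ and $2r_0\le\eta/j$.

We build a tree of balls centered in $Z$, with this ball as its root. Give $\mathbf B_r(z)$ the weight
$$r^dF(z,200r)^\theta.$$
To define its children, apply Proposition 7.1 at radius $2r$.

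* If (i) holds, cover $Z\cap\mathbf B_r(z)$ by balls of radius $r/200$ centered in that set. By the upper and lower mass bounds, $L$ balls suffice. By (1.1), each child $\mathbf B_{r_i}(z_i)$ satisfies $F(z_i,200r_i)\le F(z,2r)\le\delta F(z,200r)$.
* Otherwise take the cover given by (ii). Then $\sum r_i^d\le2^{-m}r^d$. In particular $r_i\le r/2$, so $F(z_i,200r_i)\le F(z,200r)$ by (1.1).

In both cases the children cover $Z\cap\mathbf B_r(z)$, have radii at most $r/2$, and satisfy $\sum r_i^d\le Lr^d$. Their total weight is at most half the weight of the parent. So the total weight of the tree is finite.

Call a child $\mathbf B_{r_i}(z_i)$ of $\mathbf B_r(z)$ *marked* if $F(z,200r)\ge r_i^N$. Then
$$\sum_{\text{marked}}r_i^{\,d+N\theta}\le L\sum_{\text{all balls}}r^dF(z,200r)^\theta<\infty.$$
Hence the points lying in infinitely many marked balls form an $\mathcal H^{d+N\theta}$-null set.

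Finally, let $z'\in\mathcal S_N\cap Z$ lie in the root. It lies in every ball of some infinite branch of the tree. Take $s<r_0$ with $F(z',s)>s^N$. On that branch there are a parent $\mathbf B_r(z)$ and a child of radius $r_i$ with $r_i\le s<r$. By (1.1),
$$F(z,200r)\ge F(z',s)>s^N\ge r_i^N,$$
so this child is marked. Since $s$ can be arbitrarily small, $z'$ lies in infinitely many marked balls. This proves (7.3), and with it Theorem A. ∎
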